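\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\begin{document}

\title{Determinant-free recurrences for the general rogue waves of the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rogue waves of arbitrary order, with all their free parameters, are generated from the constant $1$ by a closed three-term recurrence in which no determinant occurs. For the standard rogue waves the recurrence involves only $x$ and $t$, and a companion recurrence evaluates the $N$th wave at a point in $O(N)$ arithmetic operations. We also prove that the intensity at a single instant determines a rogue wave up to a constant phase and time reversal.
\end{abstract}
\maketitle

\section{Introduction}

A rogue wave (RW) is a large disturbance of a uniform wave train that is confined both in space and in time. Its basic model is the focusing nonlinear Schr\"odinger equation (NLS)
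\begin{equation}\label{NLS}
iu_t+u_{xx}+2|u|^2u=0,
\end{equation}
which governs wave envelopes in optical fibres, on deep water and in plasmas.

The simplest RW is Peregrine's rational solution \cite{Pere}, which has been produced in the laboratory \cite{Kibler,Chab}. It is the first member of an infinite family \cite{AAS,DGKM}. The RW of order $N$ is $e^{2it}$ times a ratio of polynomials of degree $N(N+1)$ in $x,t$, and it depends on $N-1$ complex parameters $s_j$. We call it \emph{standard} when they all vanish. For large parameters its pattern is governed by the roots of Adler--Moser polynomials \cite{AM,YY,LL}.

Closed formulas for this family have been determinantal. Dubard et al.\ \cite{DGKM} used Wronskians of size $2N$. Guo, Ling and Liu \cite{GLL} obtained determinants of the same size from a generalized Darboux transformation. Ohta and Yang \cite{OY} and Ling and Zhao \cite{LZ} lowered the size to $N$. Most recently, Conte \cite{Conte} found a relation of the form $\tau_{N+1}\tau_{N-1}=\tau_N^2+|R_N|^2$ for the denominators, and a similar one for the numerators, and reached the general RW of order seven. These relations are not closed: each step needs three new determinants of size $N$, one of which is $R_N$. Rational solutions of the second Painlev\'e equation and its hierarchy, in contrast, obey closed recurrences of Toda type \cite{Oka,CM}. To our knowledge no such recurrence has been given for the RWs of Eq.~\eqref{NLS}.

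In this paper we supply one, valid for every order and all parameters (Theorem 1). Each step uses only differentiation, multiplication and one exact division. For the standard RWs it closes in the two variables $x,t$ (Theorem 2). A second recurrence, which needs no differentiation, evaluates these waves in linear time (Theorem 3). Finally, we prove that one intensity profile fixes the order and all the parameters of an RW, up to time reversal (Theorem 4).

\section{A determinant-free representation for the general RW solution}

We start from the formula of Ref.~\cite{LZ}. Put $p=\cosh\theta$, which is $1+f^2$ in the notation used there, and
\begin{equation}\label{seed}
\xi=\Big[x+2itp+\sum_{j\ge1}s_j(p-1)^j\Big]\sinh\theta,\qquad
\psi=\frac{2i\sinh(\xi-\theta/2)}{\sinh\theta},\qquad
\phi=\frac{2\sinh(\xi+\theta/2)}{\sinh\theta}.
\end{equation}
Let $\psi_j,\phi_j$ be the coefficients of $(p-1)^j$ in $\psi,\phi$.

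\begin{lem}[Ling and Zhao \cite{LZ}]
For $0\le l,j<N$, let $A_{lj}$ be the coefficient of $(\bar p-1)^l(p-1)^j$ in $i(\bar\psi\psi+\bar\phi\phi)/(p+\bar p)$. Let $A_1$ be the matrix $A$ bordered by the column $(\bar\psi_l)$, the row $(\phi_j)$ and a zero. The general RW of order $N$ satisfies
\[
u_N=\Big(1-2\frac{\det A_1}{\det A}\Big)e^{2it},\qquad |u_N|^2=1+(\ln\det A)_{xx}.
\]
\end{lem}

The recurrence is simplest in other coordinates. Set $\zeta=\tanh(\theta/2)$, expand $\xi=\sum_{k=1,3,\dots}a_k\zeta^k$, and put $a_{-k}=\bar a_k$. We have $\sinh\theta=2\zeta/(1-\zeta^2)$ and $p-1=2\zeta^2/(1-\zeta^2)$. Hence, for every odd integer $k$,
\begin{equation}\label{ak}
a_k=2x+4ikt+c_k,\qquad c_{2l+1}=\sum_{j=1}^{l}2^{j+1}\binom{l}{j}s_j\quad(l\ge0),\qquad c_{-k}=\bar c_k .
\end{equation}
From now on we treat all the $a_k$ as independent variables. With $\eta=\sum_{k=1,3,\dots}a_{-k}\omega^k$, define
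\begin{equation}\label{tau}
\frac{e^{\xi+\eta}}{1-\zeta\omega}=\sum_{i,j\ge0}m_{ij}\zeta^i\omega^j,\qquad
\tau_N=\det(m_{ij})_{i,j=1,3,\dots,2N-1},\qquad \tau_{-1}=\tau_0=1 .
\end{equation}
The next lemma is essentially the Gram formula of Ref.~\cite{OY}. We derive it from Lemma 1 to fix the parameters.

\begin{lem}
At the values \eqref{ak},
\begin{equation}\label{u}
u_N=(-1)^N\,\frac{\tau_N(\{a_k+2/k\})}{\tau_N(\{a_k\})}\,e^{2it},\qquad |u_N|^2=1+(\ln\tau_N)_{xx}.
\end{equation}
\end{lem}

\noindent\textbf{Proof:} Expanding in the border gives $\det A-2\det A_1=\det(A_{lj}+2\bar\psi_l\phi_j)$. Let $\omega=\tanh(\bar\theta/2)$, so that $\eta=\bar\xi$, and let
\[
K(\xi,\eta)=\frac{\cosh(\xi+\eta)}{2\cosh\frac{\theta-\bar\theta}{2}}-\frac{\cosh(\xi-\eta)}{2\cosh\frac{\theta+\bar\theta}{2}} .
\]
By the addition formulas, the generating functions of $A_{lj}$ and of $A_{lj}+2\bar\psi_l\phi_j$ are respectively
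\[
\frac{4iK(\xi,\eta)}{\sinh\theta\sinh\bar\theta},\qquad
-\frac{4iK(\xi+\theta,\eta-\bar\theta)}{\sinh\theta\sinh\bar\theta}.
\]
Moreover, $K\cosh(\theta/2)\cosh(\bar\theta/2)$ is the part of $e^{\xi+\eta}/(1-\zeta\omega)$ that is odd in both $\zeta$ and $\omega$.

Multiplying by a power series in $\zeta^2$ with nonzero constant term, or re-expanding in $\zeta^2$ instead of $p-1$, acts on the coefficient matrix by an invertible triangular matrix. The same holds for $\omega$. Therefore $\det A=C\tau_N$, where $C\ne0$ depends only on $N$. Since $\theta=\sum_{k=1,3,\dots}2\zeta^k/k$, the other determinant is $(-1)^NC\tau_N(\{a_k+2/k\})$. $\square$

\medskip
We also need some standard facts on Schur functions \cite[Chap.~I]{Mac}. Let $y=(y_1,y_2,\dots)$, let $y_k$ have weight $k$, and write $\partial_k=\partial/\partial y_k$. For $\mu\in\mathbb Z^\ell$, let $\chi_\mu(y)$ be the coefficient of $z_1^{\mu_1}\cdots z_\ell^{\mu_\ell}$ in
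\[
W(z;y)=\prod_{i<j}(z_j-z_i)\,\exp\Big(\sum_{k\ge1}y_k\pi_k(z)\Big),\qquad \pi_k(z)=\sum_{i=1}^\ell z_i^k .
\]
It is antisymmetric in $\mu$, and it vanishes if some $\mu_i<0$. For $0\le\mu_1<\dots<\mu_\ell$ it is the Schur function of the partition with parts $\mu_i-i+1$, and it depends only on that partition. The Schur functions are an orthonormal basis of $\mathbb C[y]$ for a bilinear form in which $ky_k$ is adjoint to $\partial_k$. Put
\[
\Theta_N=\chi_{(1,3,\dots,2N-1)},\qquad \hat\Theta_N=\chi_{(1,3,\dots,2N-3,\,2N+1)},\qquad n=N(N+1)/2 .
\]
Here $\Theta_N$ is the Adler--Moser polynomial. It is homogeneous of weight $n$, and the hook formula gives
\begin{equation}\label{hook}
\Theta_N(y_1,0,\dots)=\kappa_N^{-1/2}y_1^n,\qquad \kappa_N=\prod_{j=1}^N[(2j-1)!!]^2 .
\end{equation}
Consider the mutually adjoint Virasoro operators
\[
L=\tfrac12y_1^2+\sum_{k\ge1}(k+2)y_{k+2}\partial_k,\qquad L^*=\tfrac12\partial_1^2+\sum_{k\ge1}ky_k\partial_{k+2}.
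\]
Their action on Schur functions is known \cite{AvM}. We prove the case that we use.

\begin{lem}
Let $N\ge1$. Then $\Theta_N$ does not depend on $y_2,y_4,\dots$, and
\begin{equation}\label{vir}
L^*\Theta_N=0,\qquad L^*L\Theta_N=\tfrac12(2N+1)^2\Theta_N,\qquad
\hat\Theta_N=\frac{L\Theta_N}{2N+1}+y_2\Theta_N .
\end{equation}
\end{lem}

\noindent\textbf{Proof:} We have $\partial_kW=\pi_kW$. Also $\sum_{i<j}(z_i^3-z_j^3)/(z_i-z_j)=\frac12\pi_1^2+(\ell-\frac32)\pi_2$, so that
\[
\sum_iz_i^3\partial_{z_i}W=\big[L^*+(\ell-\tfrac32)\partial_2\big]W.
\]
Comparing coefficients, with $e_i$ the unit vectors, we get
\begin{equation}\label{rule}
\partial_k\chi_\mu=\sum_i\chi_{\mu-ke_i},\qquad
\big[L^*+(N+\tfrac12)\partial_2\big]\chi_\mu=\sum_i(\mu_i-\ell+N)\,\chi_{\mu-2e_i}.
\end{equation}
Take $\ell\ge n+2$, so that every partition of $n+2$ has an index of length $\ell$. The index of $\Theta_N$ is then
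\[
(0,1,\dots,\ell-N-1,\ \ell-N+1,\ \ell-N+3,\dots,\ell+N-1).
\]
Lowering any entry by an even number gives a negative or a repeated entry. Hence $\partial_k\Theta_N=0$ for even $k$, and $L^*\Theta_N=0$. The second identity follows from $[L^*,L]=4\sum_k ky_k\partial_k+\frac12$ and $4n+\frac12=\frac12(2N+1)^2$.

Only two entries can be raised by $2$ without repetition, namely $\ell+N-1$ and $\ell-N-2$. Raising the first gives $\hat\Theta_N$, with factor $\mu_i-\ell+N=2N+1$ in \eqref{rule}. Raising the second gives the factor $0$. So the coefficient of $\Theta_N$ in $[L^*+(N+\frac12)\partial_2]\chi_\mu$ is $2N+1$ if $\chi_\mu=\hat\Theta_N$, and zero for every other Schur function. Taking adjoints gives $[L+(2N+1)y_2]\Theta_N=(2N+1)\hat\Theta_N$. $\square$

\begin{thm}
Define the first-order operators
\[
D_\pm=\sum_{k\in2\mathbb Z+1}(k\pm2)\,a_{k\pm2}\,\frac{\partial}{\partial a_k}.
\]
The general RW of order $N$ is given by \eqref{ak} and \eqref{u}, where the polynomials $\tau_N$ are determined by $\tau_{-1}=\tau_0=1$ and, for $N\ge0$,
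\begin{equation}\label{main}
(2N+1)^2\big(\tau_{N+1}\tau_{N-1}-\tau_N^2\big)
=a_1a_{-1}\tau_N^2+(D_+\tau_N)(D_-\tau_N)-\tau_N\,D_+D_-\tau_N .
\end{equation}
\end{thm}

\noindent\textbf{Proof:} For $N=0$ the claim is $\tau_1=m_{11}=1+a_1a_{-1}$, which is immediate. Let $N\ge1$, and drop the index $N$ from $\tau_N,\Theta_N,\hat\Theta_N$. Let $y'$ be a second set of variables, and put $\Delta=\sum_{k\ge1}k^{-1}\partial_k\partial'_k$. For polynomials $F,G$ define
\[
\langle F,G\rangle=e^{\Delta}F(y)G(y'),
\]
evaluated at $y_k=a_k$, $y'_k=a_{-k}$ for odd $k$ and at $y_k=y'_k=0$ for even $k$.

The operator $e^\Delta$ multiplies $W(\zeta;y)W(\omega;y')$ by $\exp\sum_k\pi_k(\zeta)\pi_k(\omega)/k=\prod_{i,j}(1-\zeta_i\omega_j)^{-1}$. By Cauchy's determinant formula, the result evaluates to $\det[e^{\xi(\zeta_i)+\eta(\omega_j)}/(1-\zeta_i\omega_j)]$. Comparing coefficients gives $\det(m_{\mu_i\mu'_j})=\langle\chi_\mu,\chi_{\mu'}\rangle$. In particular,
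\begin{equation}\label{gauss}
\tau=\langle\Theta,\Theta\rangle ,
\end{equation}
which is nonzero by \eqref{hook}. Jacobi's identity for the last two rows and columns of $\tau_{N+1}$ reads
\begin{equation}\label{jac}
\tau_{N+1}\tau_{N-1}=\tau\,\langle\hat\Theta,\hat\Theta\rangle-\langle\hat\Theta,\Theta\rangle\langle\Theta,\hat\Theta\rangle .
\end{equation}

We now express the three new minors through derivatives of $\tau$. By Lemma 3, $\Theta$ and $L\Theta$ involve only odd variables. For such polynomials $F,G$ we have $\langle y_2F,G\rangle=\langle F,y_2G\rangle=0$ and $\langle y_2F,y_2G\rangle=\frac12\langle F,G\rangle$. Hence \eqref{vir} gives
\begin{equation}\label{minors}
\langle\hat\Theta,\Theta\rangle=\frac{\langle L\Theta,\Theta\rangle}{2N+1},\qquad
\langle\Theta,\hat\Theta\rangle=\frac{\langle\Theta,L\Theta\rangle}{2N+1},\qquad
\langle\hat\Theta,\hat\Theta\rangle=\frac{\langle L\Theta,L\Theta\rangle}{(2N+1)^2}+\frac\tau2 .
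\end{equation}
Conjugation by $e^\Delta$ replaces $y_k$ by $y_k+\partial'_k/k$ and $y'_k$ by $y'_k+\partial_k/k$. With primes on operators that act on $y'$, the second-order terms cancel in
\[
e^\Delta(L-L'^*)e^{-\Delta}=\tfrac12y_1^2+y_1\partial'_1+\sum_{k\ge1}(k+2)y_{k+2}\partial_k-\sum_{k\ge1}ky'_k\partial'_{k+2}.
\]
On polynomials in the odd variables this operator is $\mathcal D=D_++\frac12a_1^2$. Exchanging $y$ and $y'$ shows that $e^\Delta(L'-L^*)e^{-\Delta}$ acts as $\bar{\mathcal D}=-D_-+\frac12a_{-1}^2$. By \eqref{vir},
\[
\mathcal D\tau=\langle L\Theta,\Theta\rangle,\qquad
\bar{\mathcal D}\tau=\langle\Theta,L\Theta\rangle,\qquad
\mathcal D\bar{\mathcal D}\tau=\langle L\Theta,L\Theta\rangle-\tfrac12(2N+1)^2\tau .
\]
Substituting these into \eqref{minors} and \eqref{jac} yields
\[
(2N+1)^2(\tau_{N+1}\tau_{N-1}-\tau^2)=\tau\,\mathcal D\bar{\mathcal D}\tau-(\mathcal D\tau)(\bar{\mathcal D}\tau).
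\]
On the right, all the terms containing $\frac12a_{\pm1}^2$ cancel except $\tau^2D_+(\frac12a_{-1}^2)=a_1a_{-1}\tau^2$. This is \eqref{main}. $\square$

\medskip
Equation \eqref{gauss} has three further consequences, because $\Delta$ is symmetric and lowers the weights in $y$ and $y'$ equally.
\begin{itemize}
\item[(a)] $\tau_N$ has real coefficients and is invariant under $a_k\leftrightarrow a_{-k}$.
\item[(b)] $E\tau_N=0$, where $E=\sum_kka_k\,\partial/\partial a_k$.
\item[(c)] If $a_k$ has weight $|k|$, then $\tau_N=\Theta_N(a_1,a_3,\dots)\Theta_N(a_{-1},a_{-3},\dots)$ plus terms of weight less than $2n$.
\end{itemize}
Here and below, only the odd arguments of $\Theta_N$ are listed. By (c) and \eqref{hook}, $\kappa_N\tau_N$ is monic of degree $N(N+1)$ in $2x$.

\section{Applications of Theorem 1 and pointwise evaluation of rogue waves}

We first carry out one step of the recurrence. From $\tau_1=1+a_1a_{-1}$ we find
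\[
D_+\tau_1=3a_3a_{-1}+a_1^2,\qquad D_-\tau_1=-3a_{-3}a_1-a_{-1}^2,\qquad D_+D_-\tau_1=a_1a_{-1}-9a_3a_{-3}.
\]
Then \eqref{main} gives
\[
9\tau_2=9(1+a_1a_{-1})^2+(a_1^3-3a_3)(a_{-1}^3-3a_{-3}).
\]
With $a_1=2x+4it$ and $a_3=2x+12it+4s_1$, this is the second-order denominator $D_2$ of Ref.~\cite{LZ}. In general, the new parameter $s_N$ enters $\tau_{N+1}$ through the terms $a_{\pm(2N+1)}\,\partial/\partial a_{\pm(2N-1)}$ of $D_\pm$.

Theorem 1 differentiates with respect to the parameters. For the standard RWs this can be avoided, and the numerator and the denominator then obey almost the same recurrence.

\begin{thm}
Let $X=2x$, $T=4t$ and $\mathcal E=X\partial_X+2T\partial_T$. For $\epsilon=0,1$, define $P_N=P_N^{(\epsilon)}(X,T)$ by $P_{-1}=P_0=1$ and
\begin{equation}\label{std}
\frac{P_{N+1}P_{N-1}}{P_N^2}=(2N+1)^2+X^2+(T-2i\epsilon)^2+4\big(\mathcal E^2-\mathcal E+4T^2\partial_X^2\big)\ln P_N .
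\end{equation}
Each $P_N$ is a polynomial in $X$ and $iT$ with integer coefficients, monic in $X$. The standard RW of order $N$ is $(-1)^Ne^{2it}P_N^{(1)}/P_N^{(0)}$.
\end{thm}

\noindent\textbf{Proof:} Let $P_N$ be the restriction of $\kappa_N\tau_N$ to the plane $a_k=X+ikT+2\epsilon/k$, with $\kappa_{-1}=\kappa_0=1$. It is monic in $X$, and by \eqref{u} it gives the standard RW.

Put $F=\ln\tau_N$ and $V_\pm=D_\pm-E$. From $EF=0$ and $[E,D_-]=-2D_-$ we get $D_+D_-F=(V_+-2)V_-F$. On the plane,
\[
V_\pm a_k=(k\pm2)a_{k\pm2}-ka_k=(\pm2X+4iT)+ik(\pm4T).
\]
So $V_\pm$ is tangent to the plane, where it equals $2(\pm\mathcal E+\mathcal G)$ with $\mathcal G=2iT\partial_X$. Since $[\mathcal E,\mathcal G]=\mathcal G$,
\[
-D_+D_-F=4(\mathcal E+\mathcal G-1)(\mathcal E-\mathcal G)F=4(\mathcal E^2-\mathcal E-\mathcal G^2)F .
\]
Also $a_1a_{-1}=X^2+(T-2i\epsilon)^2$ and $\kappa_{N+1}\kappa_{N-1}=(2N+1)^2\kappa_N^2$. Dividing \eqref{main} by $\tau_N^2$ gives \eqref{std}.

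If $P_N\in\mathbb Z[X,iT]$, then $P_N^2$ times the right side of \eqref{std} lies in the same ring. Exact division by the monic polynomial $P_{N-1}$ stays in this ring, so integrality follows by induction. $\square$

\medskip
As a check, at $X=T=0$ the right side of \eqref{std} is $(2N+1)^2-4\epsilon^2$. This returns the known height $u_N(0,0)=2N+1$ \cite{Wang}. The operators $V_\pm$ are also tangent to each subspace $a_k=\sum_{j=0}^dx_j(ik)^j+2\epsilon/k$. So for each $d$ the recurrence closes on the $d+1$ variables $x_0,\dots,x_d$, at all orders.

To evaluate an RW at a given point, we want a recurrence on numbers instead of polynomials. We use the iteration of which Lemma 1 is the closed form \cite[Theorem 2]{GLL}, \cite{LZ}. After a diagonal change of gauge it reads as follows. Start from $q_0=1$ and $\Phi_0(p)=(-i\psi,\phi)^T$, and set
\begin{equation}\label{DT}
w_{k+1}=\Phi_k(1),\quad S_{k+1}=S(w_{k+1}),\quad
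\Phi_{k+1}=\frac{p-S_{k+1}}{p-1}\,\Phi_k,\quad q_{k+1}=q_k-2(S_{k+1})_{21},
\end{equation}
where $S(w)=2ww^\dagger/(w^\dagger w)-I$. Then $w_k\neq0$ and $u_k=q_ke^{2it}$, and the matrix $G=p-S_{k+1}$ satisfies
\begin{equation}\label{Lax}
G_x=U_{k+1}G-GU_k,\qquad U_k=-p\sigma_3+Q_k,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Q_k=\begin{pmatrix}0&\bar q_k\\-q_k&0\end{pmatrix}.
\end{equation}
This iteration carries $N$ Taylor coefficients of $\Phi_k$ and takes $O(N^2)$ operations. We shall obtain $w_{k+1}$ from $w_k$ directly.

The waves $u_1,\dots,u_N$ depend on the bracket in \eqref{seed} only modulo $(p-1)^N$. By Hermite interpolation at $p=\pm1$, we may replace $\sum s_j(p-1)^j$ by a polynomial $\Sigma$ of degree at most $2N-1$ with $\overline{\Sigma(-\bar p)}=\Sigma(p)$. (This amounts to using higher NLS times as parameters, as in Ref.~\cite{DM}.) Put
\[
\Xi=x+2itp+\Sigma(p),\qquad d=\max(1,\deg\Sigma),\qquad g=\Xi'+\frac{p\,\Xi}{p^2-1}.
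\]
Write $[\,\cdot\,]_j$ for the coefficient of $p^j$ in the expansion at $p=\infty$.

\begin{thm}
Start from $v_0=(-1,1)^T$ and $M_0=U_0$, and iterate
\begin{equation}\label{spin}
Y_k=[gM_k]_{-1},\qquad v_{k+1}=\Big(I+\frac{2Y_k}{2k+1}\Big)v_k,\qquad
M_{k+1}\big(p-S(v_{k+1})\big)=\big(p-S(v_{k+1})\big)M_k .
\end{equation}
Then $S(v_k)=S_k$ for $k\ge1$, and $[M_k]_0=Q_k$. Thus, given $\Sigma$, the value $u_N(x,t)e^{-2it}$ is obtained in $O(dN)$ arithmetic operations.

For the standard RWs, the iteration needs only $v_k$ and two scalars, starting from $q_0=1$, $r_0=0$:
\begin{equation}\label{spin1}
Y_k=\begin{pmatrix}-2it|q_k|^2&x\bar q_k-2it\bar r_k\\-xq_k-2itr_k&2it|q_k|^2\end{pmatrix},\qquad
\begin{aligned}q_{k+1}&=q_k-2(S_{k+1})_{21},\\ r_{k+1}&=r_k+2(S_{k+1})_{11}(q_k+q_{k+1}).\end{aligned}
\end{equation}
\end{thm}

\noindent\textbf{Proof:} The idea is that each Darboux step is a Schlesinger transformation \cite{JM} of a differential equation in $p$. Such equations were used for RWs of infinite order in Ref.~\cite{BLM}.

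Put $w_0=v_0$, $S_0=S(w_0)$ and $\nu_k=k+\frac12$. For now, define $M_{k+1}=GM_kG^{-1}$ with $G=p-S_{k+1}$ taken from \eqref{DT}. We show by induction that there is a traceless rational matrix $\Lambda_k(p)$, whose finite poles are simple and lie at $\pm1$, with the following properties.
\begin{itemize}
\item[(i)] $\Lambda_k(p)=\Lambda_k(-\bar p)^\dagger$, and $\Lambda_k=gM_k+O(p^{-2})$ at infinity.
\item[(ii)] $\partial_p\Phi_k=(\Lambda_k+\delta_k)\Phi_k$, where the scalar $\delta_k$ has a simple pole at $p=1$ with residue $-\nu_k/2$.
\item[(iii)] The residue $R_k$ of $\Lambda_k$ at $p=1$ acts as $-\nu_k/2$ on the line orthogonal to $w_k$.
\end{itemize}
For $k=0$ we have
\[
\Phi_0=\frac{\sinh\xi}{\sinh(\theta/2)}\binom11+\frac{\cosh\xi}{\cosh(\theta/2)}\binom{-1}{1},\qquad
\partial_\xi\Phi_0=\frac{U_0\Phi_0}{\sinh\theta},\qquad \partial_p\xi=g\sinh\theta .
\]
So (ii) holds with $\Lambda_0=gU_0+S_0/(2p^2-2)$ and $\delta_0=-p/(2p^2-2)$. Property (i) holds because $g$ and $U_0$ both change sign under $F(p)\mapsto F(-\bar p)^\dagger$. Property (iii) holds because $U_0(1)$ annihilates $(1,1)^T$.

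Assume the claim for $k$. Since $G^{-1}=(p+S_{k+1})/(p^2-1)$, property (ii) holds for $k+1$ with
\[
\Lambda_{k+1}=G\Lambda_kG^{-1}+\frac{S_{k+1}}{p^2-1},\qquad \delta_{k+1}=\delta_k-\frac1{p^2-1}.
\]
The residue of (ii) at $p=1$ gives $R_kw_{k+1}=\frac12\nu_kw_{k+1}$. In an orthonormal basis whose first vector is parallel to $w_{k+1}$, the matrix $R_k$ is therefore upper triangular, and $G=\mathrm{diag}(p-1,p+1)$. Conjugation by $G$ multiplies the upper and lower off-diagonal entries by $\frac{p-1}{p+1}$ and $\frac{p+1}{p-1}$ respectively. Hence the pole at $1$ stays simple, and $R_{k+1}$ is lower triangular with diagonal $(\frac12\nu_{k+1},-\frac12\nu_{k+1})$. This gives (iii). The same description shows that (i) is preserved, and the symmetry in (i) keeps the pole at $-1$ simple. The induction is complete.

By (i), the residue of $\Lambda_k$ at $-1$ is $-R_k^\dagger$, so $Y_k=[\Lambda_k]_{-1}=R_k-R_k^\dagger$. In an orthonormal basis whose first vector is parallel to $w_k$, (iii) gives
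\[
R_k=\begin{pmatrix}\nu_k/2&0\\ \rho&-\nu_k/2\end{pmatrix},\qquad
Y_k=\begin{pmatrix}0&-\bar\rho\\ \rho&0\end{pmatrix}
\]
for some $\rho$. The eigenvector of $R_k$ for $\nu_k/2$ is $(\nu_k,\rho)^T$. Thus $w_{k+1}$ is parallel to $(\nu_k+Y_k)w_k$. By induction $v_k$ is parallel to $w_k$, and the two definitions of $M_k$ agree.

Next, $[M_k]_1=-\sigma_3$ and
\[
[M_{k+1}]_{j-1}=[M_k]_{j-1}+[M_{k+1}]_jS_{k+1}-S_{k+1}[M_k]_j .
\]
The case $j=1$ gives $[M_k]_0=Q_k$. Since $g=O(p^{d-1})$, only the coefficients with $-d\le j\le1$ are ever needed, so each step costs $O(d)$ operations.

For the standard RW, $g=4it+x/p+2it/p^2+O(p^{-3})$. We have $M_k^2=(p^2-1)I$, and \eqref{Lax} gives $\partial_xM_k=[U_k,M_k]$. The $p^0$ terms of these two identities yield
\[
[M_k]_{-1}=\tfrac12(1-|q_k|^2)\sigma_3-\tfrac12\sigma_3\partial_xQ_k.
\]
This gives $Y_k$ in \eqref{spin1}, with $r_k=\partial_xq_k$. Finally, \eqref{Lax} at $p=0$ gives $\partial_x(S_{k+1})_{21}=-(S_{k+1})_{11}(q_k+q_{k+1})$, which is the rule for $r_k$. $\square$

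\medskip
For example, $v_1=(2x+4it-1,\,2x+4it+1)^T$, and $q_1=-1+4(1+4it)/(1+4x^2+16t^2)$ is Peregrine's solution.

\section{The classification of high-order rogue waves by their intensity}

Ling and Zhao \cite{LZ} sort RWs by their parameters. We now show that the parameters can be read from one intensity profile, with no information on the phase. We include translates in $x$ and $t$ among the RWs of order $N$, so that $c_1,c_3,\dots,c_{2N-1}$ in \eqref{ak} are arbitrary complex numbers. The key is a sign property, which comes from a one-sided version of our recurrence.

\begin{lem}
For odd $i,j\ge1$, let $\gamma^N_{ij}=\partial_i\partial_j\ln\Theta_N$ at $y=(1,0,0,\dots)$. Then $C^N_{ij}=(-1)^{(i+j)/2}\gamma^N_{ij}$ is positive whenever $i,j\le2N-1$.
\end{lem}

\noindent\textbf{Proof:} The function $\chi_\mu$ is the Wronskian in $y_1$ of $\chi_{(\mu_1)},\dots,\chi_{(\mu_\ell)}$. Jacobi's identity therefore gives $\Theta_{N+1}\Theta_{N-1}=\Theta_N\partial_1\hat\Theta_N-\hat\Theta_N\partial_1\Theta_N$. With \eqref{vir} this becomes
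\[
(2N+1)\frac{\Theta_{N+1}\Theta_{N-1}}{\Theta_N^2}=y_1+\sum_{k=3,5,\dots}ky_k\,\partial_1\partial_{k-2}\ln\Theta_N ,
\]
a recurrence of the type used in Ref.~\cite{CM}. It also holds for $N=0$, with $\Theta_{-1}=\Theta_0=1$.

Take logarithms and apply $\partial_i\partial_j$ at $y=(1,0,\dots)$. By homogeneity, $\partial_i\partial_j\ln\Theta_N=\gamma^N_{ij}y_1^{-i-j}$ on the $y_1$ axis. We obtain
\[
C^{N+1}_{ij}-2C^N_{ij}+C^{N-1}_{ij}=b_ib_j+(i+j-2)\big(iC^N_{i-2,j}+jC^N_{i,j-2}\big).
\]
Here $b_1=1$, $b_i=iC^N_{1,i-2}$ for $i\ge3$, and terms with a lower index $-1$ are omitted. Starting from $C^{-1}=C^0=0$, induction gives $C^N\ge C^{N-1}\ge0$ entrywise, and then $C^{N+1}_{ij}\ge b_ib_j$. If the lemma holds for $N$, then $b_i>0$ for all odd $i\le2N+1$, so it holds for $N+1$. $\square$

\begin{thm}
Let $u$ and $\tilde u$ be RWs of any orders, and fix $t_0$. Suppose that $|u(x,t_0)|=|\tilde u(x,t_0)|$ for infinitely many $x$. Then the orders are equal and, up to a constant phase, either $\tilde u(x,t)=u(x,t)$ or $\tilde u(x,t)=\overline{u(x,2t_0-t)}$.
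\end{thm}

\noindent\textbf{Proof:} Translate so that $t_0=0$. By \eqref{u}, the two denominators have the same rational function $(\ln\tau)_{xx}$. As monic polynomials in $X=2x$ they therefore coincide, and the orders are equal, say to $N$.

Write $c_{\pm k}=\alpha_k\pm i\beta_k$, give $\alpha_k,\beta_k$ weight $k$, and expand at infinity:
\[
\ln\big(\kappa_N\tau_N/X^{2n}\big)=\sum_{l\ge1}f_l(\alpha,\beta)X^{-l}.
\]
By (a) and (c), $f_l$ is a polynomial of weight at most $l$, invariant under $\beta\to-\beta$. Its part of weight $l$ is the coefficient of $X^{-l}$ in $2\,\mathrm{Re}\ln\Theta_N(X+c_1,c_3,\dots)$. So for odd $i,j\le2N-1$:
\begin{itemize}
\item the coefficient of $\alpha_j$ in $f_j$ is $-2\gamma^N_{1j}/j$;
\item the coefficient of $\beta_i\beta_j$ in $f_{i+j}$ is $-2\gamma^N_{ij}$ if $i\ne j$, and $-\gamma^N_{ii}$ if $i=j$.
\end{itemize}
All of these are nonzero by Lemma 4.

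Let $r$ be the least index with $(\beta_r,\tilde\beta_r)\ne(0,0)$, and put $r=\infty$ if there is none. Discard the monomials that contain some $\beta_k$ with $k<r$. A remaining monomial of $f_l$ contains an even number of $\beta$'s. It can therefore contain $\beta_k$ only if $k\le l-r$, with equality only for $\beta_r\beta_{l-r}$. It can contain $\alpha_k$ only if $k\le l$, with equality only for $\alpha_l$ itself.

We compare $f_l(\alpha,\beta)=f_l(\tilde\alpha,\tilde\beta)$ for $l=1,2,\dots$ in turn. At each stage, all monomials other than $\alpha_l$ and $\beta_r\beta_{l-r}$ already agree.
\begin{itemize}
\item Each odd $l\le2N-1$ gives $\alpha_l=\tilde\alpha_l$.
\item The value $l=2r$ gives $\beta_r^2=\tilde\beta_r^2$. Changing the sign of the whole vector $\tilde\beta$ if necessary, we get $\beta_r=\tilde\beta_r\ne0$.
\item Each even $l$ with $2r<l\le r+2N-1$ then gives $\beta_{l-r}=\tilde\beta_{l-r}$.
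\end{itemize}
Thus $\tilde c=c$ or $\tilde c=\bar c$. By \eqref{u} and (a), the second case is $\tilde u(x,t)=\overline{u(x,-t)}$. $\square$

\medskip
The second alternative cannot be removed, since $\overline{u(x,2t_0-t)}$ is always an RW with the same intensity at $t_0$. The proof is constructive. Once $N$ is known, it uses only the first $4N-2$ coefficients $f_l$.

\section{Discussion and conclusion}

The determinants of Refs.~\cite{GLL,OY,LZ}, and those that remain in the recurrence of Ref.~\cite{Conte}, can be dispensed with. The single recurrence \eqref{main} produces the general RW of every order, and \eqref{std} produces the standard RWs from $x$ and $t$ alone. The same structure shows that an RW is determined by its intensity at one instant, up to a phase and time reversal.

The recurrences do not shorten the expanded polynomials, whose size still grows quickly with $N$. The count in Theorem 3 is linear in $N$ for the standard RWs and for each fixed $d$. For generic parameters it is quadratic, like the Darboux iteration. It counts exact arithmetic operations. The effect of rounding on \eqref{spin}, and of measurement noise on the reconstruction in Theorem 4, remains to be studied.

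\end{document}
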